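# Dimer-dimer scattering at finite energy in fermionic mixtures near a narrow Feshbach resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the problem of two colliding dimers in a fermionic mixture at intermediate detuning from a narrow Feshbach resonance. The solution holds for any mass ratio, scattering angle, and collision energy below the four-atom threshold. The amplitude is a convergent series with an explicit error bound, and its first term is an elementary function. Without using this expansion, we bound all higher phase shifts and exclude resonances in them up to the dimer breakup threshold. We obtain the dimer-dimer effective range and, in closed form, the next-to-leading term of the scattering length. Finally, we calculate the breakup cross-section, which is parametrically larger than the elastic one.

## 1 Introduction

Mixtures of two different fermionic atoms allow one to study the BCS-BEC crossover with unequal masses. On the BEC side the atoms pair into weakly bound bosonic dimers, whose collisions govern the equation of state and the thermalization of the gas. In the ⁶Li-⁴⁰K mixture the interspecies Feshbach resonances are narrow. The collisions then depend both on the scattering length $a$ and on a length $R^*$, which is inversely proportional to the resonance width.

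Levinsen and Petrov [1] developed a diagrammatic theory of this system, which has since been compared with measurements of the atom-dimer interaction [2] and of the dimer lifetime [3]. They calculated atom-dimer phase shifts at finite energy. For two dimers they obtained the zero-energy scattering length $a_{\rm dd}$, numerically, at mass ratios 1 and 6.64. They also conjectured that the $s$-wave dominates dimer-dimer scattering, at least at low energy, seeing no mechanism for resonances in higher waves. To our knowledge, later work on dimer-dimer collisions at finite energy has been confined to wide resonances.

In this paper we treat these collisions near a narrow resonance for an arbitrary mass ratio. For $R^*\gg a$ we obtain the elastic amplitude at all angles and the breakup cross-section, with controlled errors. In this limit the $s$-wave dominates well beyond the threshold regime: for K-Li all other waves together contribute less than 2.3% of the $s$-wave cross-section up to breakup. We also prove nonperturbatively that there is no resonance with $\ell\ge2$ below breakup. This holds for $R^*\ge a$ at equal masses, for $R^*\ge3a$ in K-Li, and under an explicit condition for any other mass ratio. Our estimates do not reach the wide-resonance limit.

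The paper is organized as follows. Section 2 introduces the model, and Sec. 3 bounds the atom-dimer exchange operator. We discuss elastic dimer-dimer scattering in Sec. 4 and breakup in Sec. 5, and conclude in Sec. 6.

## 2 Two-body problem near a narrow Feshbach resonance

We use the same two-channel model as Ref. [1],

$$
\hat H=\sum_{\mathbf p,\sigma}\frac{p^2}{2m_\sigma}\hat a^\dagger_{\mathbf p\sigma}\hat a_{\mathbf p\sigma}+\sum_{\mathbf p}\Big(\omega_0+\frac{p^2}{2M}\Big)\hat b^\dagger_{\mathbf p}\hat b_{\mathbf p}+\frac g{\sqrt V}\sum_{\mathbf p,\mathbf p'}\big(\hat b^\dagger_{\mathbf p+\mathbf p'}\hat a_{\mathbf p\uparrow}\hat a_{\mathbf p'\downarrow}+{\rm h.c.}\big). \tag{1}
$$

Here $\hat b^\dagger$ creates a closed-channel molecule of mass $M=m_\uparrow+m_\downarrow$, and $m_\uparrow\ge m_\downarrow$. The momentum cut-off is removed at fixed $a>0$ and $R^*=\pi/\mu^2g^2$, where $\mu$ is the reduced mass. The dimer has energy $\epsilon_0=-\kappa^2/2\mu$, with $\kappa+R^*\kappa^2=1/a$.

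We set $\hbar=2\mu=\kappa=1$ and define

$$
u=\frac{m_\uparrow}M,\quad v=\frac{m_\downarrow}M,\quad A=2uv=\frac{2\mu}M,\quad r=\kappa R^*,\quad w=\frac1{1+2r}=\frac1{\sqrt{1+4R^*/a}}. \tag{2}
$$

The kinetic energies of an ↑ atom, a ↓ atom and a molecule are then $vp^2$, $up^2$ and $uvp^2$. We also have $g^2=4\pi/r$ and $1/a=1+r$.

Let $h$ be the internal Hamiltonian of one pair. The closed-channel matrix element of $(h+\gamma^2)^{-1}$ is the dressed propagator $r\,t(\gamma)$, where

$$
1/t(\gamma)=r\gamma^2+\gamma-1/a=(\gamma-1)(1+r+r\gamma). \tag{3}
$$

The dimer is the only bound state. Its closed-channel amplitude is $\sqrt Z$, with $Z=1-w=2rw$. Its open-channel part is $\sqrt w\,\hat\varphi$, where $\hat\varphi=\varphi/\sqrt{2\pi}$ and $\varphi(\rho)=e^{-\rho}/\rho$. The Fourier transform of $\varphi$ is $4\pi/D$, with $D(\mathbf p)=1+p^2$.

A continuum state has open-channel part $e^{i\mathbf q\cdot\boldsymbol\rho}+F(q)e^{iq\rho}/\rho$ and closed-channel amplitude $\sqrt{4\pi r}\,F(q)$, where

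$$
F(q)=-\frac1{1+r+rq^2+iq},\qquad |F(q)|\le\frac1{r(1+q^2)}. \tag{4}
$$

## 3 Atom-dimer scattering

At total energy $-b^2$, an ↑ atom and a dimer obey the Skorniakov-Ter-Martirosian equation $[1/t(\gamma)+\mathcal K]\psi=0$ [1,4]. Here $\gamma^2=b^2+(1-u^2)p^2$, and the exchange operator is

$$
\mathcal K\psi(\mathbf p)=\int\frac{d^3p'}{(2\pi)^3}\frac{4\pi\,\psi(\mathbf p')}{b^2+p^2+p'^2+2u\,\mathbf p\cdot\mathbf p'}. \tag{5}
$$

Its sign is known to alternate with angular momentum [5]. We also need to compare it with the Yukawa potential $Y(x)=e^{-bx}/x$.

Exponentiating the denominator gives the coordinate-space kernel

$$
\mathcal K(\mathbf x,\mathbf x')=\int_0^\infty\frac{4\pi\,d\tau\,e^{-b^2\tau}}{(4\pi\tau)^3(1-u^2)^{3/2}}\exp\Big[-\frac{x^2+x'^2+2u\,\mathbf x\cdot\mathbf x'}{4(1-u^2)\tau}\Big]. \tag{6}
$$

The $\ell$th partial wave of $e^{-\lambda\mathbf x\cdot\mathbf x'}$ is $(-1)^\ell i_\ell(\lambda xx')$. The modified spherical Bessel function $i_\ell$ has nonnegative Taylor coefficients. Hence $(-1)^\ell\mathcal K_\ell$ is positive both pointwise and as an operator.

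As a function of $\mathbf x'$, the integrand of Eq. (6) is an isotropic Gaussian centered at $-u\mathbf x$. For a harmonic polynomial $H_\ell$ of degree $\ell$, the mean value property therefore gives

$$
\mathcal KH_\ell(\mathbf x)=(-u)^\ell\,Y(x)H_\ell(\mathbf x). \tag{7}
$$

A positive symmetric kernel $\mathcal M$ satisfies $\mathcal M\le(\mathcal M\phi)/\phi$ for any positive function $\phi$ (the Schur test). Taking $\phi=x^\ell$, we obtain

$$
0\le(-1)^\ell\mathcal K_\ell\le u^\ell Y. \tag{8}
$$

Let $\mathcal N\ge0$ be the restriction of $-\mathcal K$ to odd waves. We use $Y\le1/(ebx^2)$ and Hardy's inequality $p^2\ge(\ell+\frac12)^2/x^2$ with $\ell\ge1$. This gives

$$
-\mathcal N\le\mathcal K\le Y,\qquad \mathcal N\le uY,\qquad \mathcal N\le\frac{4u}{9eb}\,p^2. \tag{9}
$$

## 4 Dimer-dimer scattering

Near a wide resonance, $a_{\rm dd}$ and the effective range are known numerically as functions of the mass ratio [6,7]. For equal masses, the phase shifts have been computed at finite energy, including the $d$-wave and breakup [8,9]. Rigorous work has concerned stability [10,11]. In particular, Goto [11] has shown that equal-mass dimers do not bind at $R^*=0$. The zero-energy Born term and its iteration were studied in Refs. [12,13], and its narrow-resonance limit in Ref. [14].

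We consider two dimers with momenta $\pm\mathbf k$, collision energy $E_{\rm coll}=Ak^2$, and total energy $E=-2+Ak^2\equiv-b^2<0$. One dimer can break up when $b<1$.

### 4.1 Reduction to two free pairs

The wavefunction has components with two, one and zero closed-channel molecules. In the one-molecule sector, let $\mathbf x$ and $\mathbf y$ be the positions of the ↑ and ↓ atoms relative to the molecule, with momenta $\mathbf p_1$ and $\mathbf p_2$. We also use $\mathbf R=u\mathbf x+v\mathbf y$ and $\boldsymbol\rho=\mathbf x-\mathbf y$, with momenta $\mathbf P=\mathbf p_1+\mathbf p_2$ and $\mathbf q=v\mathbf p_1-u\mathbf p_2$. The kinetic energy is

$$
\mathcal E=AP^2+q^2=(1-u^2)p_1^2+(1-v^2)p_2^2+2uv\,\mathbf p_1\cdot\mathbf p_2. \tag{10}
$$

Let $\mathcal V$ dissociate the molecule, let $T$ be the kinetic energy of four atoms, and let $X_\sigma$ interchange the two $\sigma$ atoms. Eliminating the four-atom sector adds to the one-molecule sector the operator

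$$
-\mathcal V^\dagger(T-E)^{-1}(1-X_\uparrow)(1-X_\downarrow)\mathcal V .
$$

Now consider two noninteracting identical composite bosons, with Hamiltonian $H_0=AP^2+h_1+h_2$ restricted to states symmetric under $X_\uparrow X_\downarrow$. The same elimination gives the same equations, with $1+X_\uparrow X_\downarrow$ in place of $(1-X_\uparrow)(1-X_\downarrow)$.

The fermionic problem is thus exactly equivalent to $H_0+K/r$. The Hermitian operator $K=K_\uparrow+K_\downarrow$ acts in the one-molecule sector, with

$$
K_\uparrow\chi(\mathbf p_1,\mathbf p_2)=\int\frac{d^3p_1'}{(2\pi)^3}\frac{4\pi\,\chi(\mathbf p_1',\mathbf p_2)}{b^2+v(p_1^2+p_1'^2)+up_2^2+u(\mathbf p_1+\mathbf p_1'+\mathbf p_2)^2}. \tag{11}
$$

The operator $K_\downarrow$ follows by interchanging $1\leftrightarrow2$ and $u\leftrightarrow v$.

At fixed $\mathbf p_2$, put $\mathbf p=\mathbf p_1+u\mathbf p_2/(1+u)$. Then Eq. (11) becomes Eq. (5) with $b^2$ increased by $2up_2^2/(1+u)$, and $\mathcal E\ge(1-u^2)p^2$. The shift commutes with functions of $\mathbf x$, so Eq. (9) applies. Let $N\ge0$ be the sum of the two operators $\mathcal N$, and define $U=Y(x)+Y(y)$ and $U_-=uY(x)+vY(y)$. We find

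$$
-U\le-U_-\le-N\le K\le U,\qquad N\le\frac4{9eb}\Big(\frac u{1-u^2}+\frac v{1-v^2}\Big)\mathcal E. \tag{12}
$$

Two dimers with an even relative wavefunction $\psi(\mathbf R)$ have the one-molecule component $\sqrt{2Zw}\,\hat\varphi(\rho)\psi(\mathbf R)$, and $2Zw/r=4w^2$. We put $\chi_{\mathbf k}=\varphi(\rho)\cos\mathbf k\cdot\mathbf R$. The elastic amplitude, normalized so that $f=-a_{\rm dd}$ at threshold, is then

$$
f(\theta)=-\frac{a_B}{2\pi^2}\langle\chi_{\mathbf k'}|\mathcal T|\chi_{\mathbf k}\rangle,\qquad \mathcal T=K(1+GK)^{-1},\qquad a_B=\frac{w^2}A. \tag{13}
$$

Here $rG$ is the one-molecule block of $(H_0-E-i0)^{-1}$.

We write $G=G_d+G_c$, separating the two-dimer states from those with an unbound pair. The latter have internal energy at least $-1$. Hence

$$
G_d=\frac{4w^2}A\frac{|\hat\varphi\rangle\langle\hat\varphi|}{P^2-k^2-i0},\qquad 0\le G_c\le\frac1{r(AP^2+b^2-1)}\quad(b>1), \tag{14}
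$$

with $G_d$ restricted to even functions of $\mathbf R$.

Let $\Pi$ project on the $s$-wave in $\boldsymbol\rho$. In other waves the two atoms do not interact, so $G$ commutes with $\Pi$ and

$$
G(1-\Pi)=t\big(\sqrt{b^2+\mathcal E}\big)(1-\Pi). \tag{15}
$$

The average of $Y$ over a sphere of radius $s$ centered at $\mathbf R$ is $(e^{-b|R-s|}-e^{-b(R+s)})/2bRs$. It increases with $s$ for $s<R$, and is at most $1/2bRs$. It is therefore at most $1/2bR^2$ for every $s$, which gives

$$
\Pi U\Pi\le\frac1{bR^2},\qquad \Pi U_-\Pi\le\frac1{2bR^2}. \tag{16}
$$

### 4.2 Scattering amplitude

Put $D_1=D(\mathbf p_1+u\mathbf k)$ and $D_2=D(\mathbf p_2-v\mathbf k)$. Since $b^2+Ak^2=2$, Eq. (11) gives, in momentum space,

$$
K_\uparrow\varphi e^{i\mathbf k\cdot\mathbf R}=\frac{(4\pi)^2}{D_2(D_1+D_2)},\qquad K_\downarrow\varphi e^{-i\mathbf k\cdot\mathbf R}=\frac{(4\pi)^2}{D_1(D_1+D_2)}.
$$

The sum of these terms is $(4\pi)^2/D_1D_2$. Thus

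$$
S_{\mathbf k}\equiv K\chi_{\mathbf k}=\varphi(x)\varphi(y)\cos[\mathbf k\cdot(u\mathbf x-v\mathbf y)]. \tag{17}
$$

The overlap $\langle\chi_{\mathbf k'}|S_{\mathbf k}\rangle$ is calculated in Appendix A. The first-order amplitude is

$$
f_B(\theta)=-\frac{a_B}2[\Phi(\theta)+\Phi(\pi-\theta)], \tag{18}
$$

$$
\Phi(\theta)=\int_0^1\frac{d\tau}{1+\alpha^2+\beta^2+\tau^2\alpha^2\beta^2}=\frac{\arctan\big(\alpha\beta/\sqrt{1+\alpha^2+\beta^2}\big)}{\alpha\beta\sqrt{1+\alpha^2+\beta^2}}, \tag{19}
$$

where $\alpha=uk\sin(\theta/2)$ and $\beta=vk\cos(\theta/2)$.

Two known limits provide checks. At $w=1$ and equal masses, $a_B=2a$ is the usual Born value [12]. For $v\to0$, Eq. (18) is the Born amplitude of the potential $4w^2e^{-2R}/R$, which at $w=1$ is the Born-Oppenheimer tail [15].

To bound the remainder, we use Eq. (12) to write $K=U^{1/2}JU^{1/2}$ with $\|J\|\le1$. Then

$$
\mathcal T=U^{1/2}J(1+BJ)^{-1}U^{1/2},\qquad B=U^{1/2}GU^{1/2}.
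$$

In Appendix B we show that $\|B\|\le\eta$, where

$$
\eta=\frac2{r\,[Ab+2\sqrt{A(b^2-1)}\,]}+\frac{4\sqrt2\,w^2}{Ab}\quad(b>1),\qquad \eta=\frac{14}{Abr}\quad(0<b\le1). \tag{20}
$$

The series in the number of exchanges therefore converges when $\eta<1$. Since $\|U^{1/2}\chi_{\mathbf k}\|^2\le16\pi^2/b^2$, we have at every angle

$$
|f-f_B|\le\frac{8a_B}{b^2}\,\frac\eta{1-\eta}. \tag{21}
$$

Keeping $n$ terms of the series replaces $\eta$ in the numerator by $\eta^n$.

At threshold, $\eta<1$ holds for $R^*/a\ge5$ at equal masses and for $R^*/a\ge11$ in K-Li. Up to breakup it holds for $R^*/a\ge26$ and $100$, respectively. At any fixed mass ratio and $E_{\rm coll}/|\epsilon_0|<2$ we have $\eta=O(w)$. Equation (18) is thus exact up to a relative error $O(\sqrt{a/R^*})$. All $O$-estimates below refer to this limit.

We now turn to the partial waves of $f_B$. The denominator in Eq. (19) is a concave quadratic in $\cos\theta$. It is nonnegative at $\cos\theta=1+2/(uk)^2$, where $\alpha^2=-1$, and at $\cos\theta=-1-2/(vk)^2$, where $\beta^2=-1$. Its roots therefore lie outside $(-z_0,z_0)$, where

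$$
z_0=1+\frac2{(uk)^2}=1+4\frac{m_\downarrow}{m_\uparrow}\frac{|\epsilon_0|}{E_{\rm coll}}.
$$

By partial fractions, $-f_B$ is a superposition, with positive weights and $z\ge z_0$, of the functions

$$
\frac z{z^2-\cos^2\theta}=\sum_{\ell\ {\rm even}}(2\ell+1)Q_\ell(z)P_\ell(\cos\theta).
$$

The Legendre functions $Q_\ell$ are positive, so at leading order every allowed partial wave is repulsive.

Moreover, $Q_\ell/Q_0$ decreases with $z$. Indeed, $(z^2-1)(Q_\ell'Q_0-Q_\ell Q_0')$ vanishes at infinity and has the positive derivative $\ell(\ell+1)Q_\ell Q_0$. Consequently the ratio of the $\ell$th partial amplitude to the $s$-wave one is at most $Q_\ell(z_0)/Q_0(z_0)$. Summing the squares by Parseval's identity, we obtain for the elastic cross-sections

$$
\frac{\sum_{\ell\ge2}\sigma_\ell}{\sigma_0}\le\frac1{2Q_0^2}\Big[\frac1{z_0^2-1}+\frac{Q_0}{z_0}\Big]-1+O(w),\qquad Q_0=\frac12\ln\frac{z_0+1}{z_0-1}. \tag{22}
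$$

For $E_{\rm coll}\le|\epsilon_0|$ and $w\to0$, this is below $1.5\times10^{-4}$ at equal masses and below $0.023$ for K-Li.

### 4.3 Absence of resonances in higher partial waves

A resonance requires attraction, and only the odd-wave part $N$ of the exchange is attractive. This allows us to go well beyond the range $\eta<1$. We take $b>1$ and fix an even total angular momentum $\ell\ge2$.

Equations (3), (14) and (15) give

$$
G_c\le\frac1{r\mathcal E}+\frac\Pi{rAP^2}.
$$

For the first term we use the last inequality of Eq. (12). On the range of $\Pi$, all the angular momentum is carried by $\mathbf R$. For the second term we can therefore combine Eq. (16) with $P^2\ge(\ell+\frac12)^2/R^2$. The result is

$$
\|N^{1/2}G_cN^{1/2}\|\le\eta_\ell\equiv\frac1{br}\Big[\frac4{9e}\Big(\frac u{1-u^2}+\frac v{1-v^2}\Big)+\frac2{A(2\ell+1)^2}\Big]. \tag{23}
$$

Suppose that $\eta_\ell<1$. Then $1+G_c^{1/2}KG_c^{1/2}\ge1-\eta_\ell>0$, and we can eliminate all states containing an unbound pair. With $K_e=K(1+G_cK)^{-1}$ we have $\mathcal T=K_e(1+G_dK_e)^{-1}$. The exact amplitude is therefore that of the two-body problem

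$$
(P^2+V-k^2)\psi=0,\qquad V=\frac{4w^2}A\langle\hat\varphi|K_e|\hat\varphi\rangle,
$$

where $V$ is Hermitian, nonlocal and energy dependent.

Completing the square shows that

$$
\langle\chi|K_e|\chi\rangle=\min_\xi\Big[\|\xi\|^2+\langle\chi+G_c^{1/2}\xi|K|\chi+G_c^{1/2}\xi\rangle\Big].
$$

Choosing $\xi=0$ gives $K_e\le U$. On the other hand, the bracket is at least

$$
\|\xi\|^2-\big(\|N^{1/2}\chi\|+\sqrt{\eta_\ell}\,\|\xi\|\big)^2\ge-\frac{\langle\chi|N|\chi\rangle}{1-\eta_\ell}.
$$

Thus $-W_-\le V\le W_+$, with the local, exponentially decaying potentials

$$
W_+(R)=\frac{4w^2}A\langle\hat\varphi|U|\hat\varphi\rangle,\qquad W_-(R)=\frac{4w^2}{A(1-\eta_\ell)}\langle\hat\varphi|U_-|\hat\varphi\rangle. \tag{24}
$$

These inequalities carry over to the phase shifts. Regard $V$ as fixed, and place a hard wall at a distant node $R=L$ of the radial solution. Then $kL-\ell\pi/2+\delta_\ell$ is a multiple of $\pi$ up to $o(1)$. The truncated solution solves the confined problem with an exponentially small error. Hence some level, say the $n$th, has momentum $k+o(1/L)$.

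By the min-max principle, this level lies between the $n$th levels of $-W_-$ and $W_+$. These satisfy $k_nL-\ell\pi/2+\delta_\ell[\pm W_\pm]=n\pi+o(1)$. Letting $L\to\infty$, and recalling that $\delta_\ell$ is defined modulo $\pi$, we obtain

$$
\delta_\ell[W_+]\le\delta_\ell\le\delta_\ell[-W_-]. \tag{25}
$$

Equation (16) gives $W_\pm\le c_\pm/R^2$, where

$$
c_+=\frac{4w^2}{Ab},\qquad c_-=\frac{2w^2}{Ab(1-\eta_\ell)}.
$$

The phase shifts of inverse-square potentials are elementary. With $\nu=\ell+\frac12$ and $c_-<\nu^2$, the same comparison yields

$$
\frac\pi2\Big(\nu-\sqrt{\nu^2+c_+}\Big)\le\delta_\ell\le\frac\pi2\Big(\nu-\sqrt{\nu^2-c_-}\Big). \tag{26}
$$

The interval is widest for $\ell=2$ and $b\to1$.

To obtain a condition valid for all masses, note that $Au/(1-u^2)=2u^2/(1+u)\le u$, and similarly for $v$. Hence $\eta_2<1/(4Ar)$. If $r\ge1/(3A)$, then $\eta_2<3/4$. Since $A\le1/2$, we also have $w^2/A\le9A/(2+3A)^2\le18/49$. This gives $c_+<1.47$ and $c_-<2.94$, and therefore

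$$
\kappa R^*\ge\frac M{6\mu}\quad\Longrightarrow\quad-0.44<\delta_\ell<1.07\qquad\text{for all even }\ell\ge2\text{ and }E_{\rm coll}<|\epsilon_0|. \tag{27}
$$

For particular masses Eq. (23) does slightly better:

- For equal masses and $R^*\ge a$, we have $c_+\le1.6$ and $c_-<2.06$, so $-0.48<\delta_\ell<0.72$.
- For K-Li and $R^*\ge3a$, we have $c_+<1.36$ and $c_-<2.53$, so $-0.41<\delta_\ell<0.90$.

In all these cases no higher phase shift can reach $\pm\pi/2$ below breakup.

The potential $-W_-$ has no zero-energy state with $\ell\ge2$, because $c_-<\nu^2$. Equation (25) then gives $\delta_\ell=O(k^{2\ell+1})$ as $k\to0$, and the higher waves drop out of the cross-section. The low-energy conjecture of Ref. [1] follows wherever $a_{\rm dd}\ne0$. Equation (21) guarantees this for $\eta<1/5$, and it is found numerically in Ref. [1] for both mass ratios.

### 4.4 Scattering length and effective range

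According to Sec. 2, the eigenstates of $H_0$ with one dimer and one unbound pair have the one-molecule component $\sqrt Z\,\zeta_{\mathbf{Pq}}$, where

$$
\zeta_{\mathbf{Pq}}=e^{i\mathbf q\cdot\boldsymbol\rho+i\mathbf P\cdot\mathbf R}+\frac{F(q)}\rho\big(e^{iq\rho+i\mathbf P\cdot\mathbf R}+e^{-\rho-i\mathbf P\cdot\mathbf R}\big).
$$

It follows that

$$
G_c=2w\int\frac{d^3P\,d^3q}{(2\pi)^6}\frac{|\zeta_{\mathbf{Pq}}\rangle\langle\zeta_{\mathbf{Pq}}|}{\mathcal E+b^2-1-i0}+G_{cc}. \tag{28}
$$

The term $G_{cc}$ comes from two unbound pairs. A closed-channel molecule has weight $w$ in the continuum, so $0\le G_{cc}\le2w/(rb^2)=O(w^2)$.

The overlap $\langle\zeta|S\rangle$ is the Fourier transform $\tilde S$ plus a correction proportional to $F^*(q)$. Both $\int d^3R\,d^3\rho\,|S|/\rho$ and $\int d^3\rho\,\|S(\cdot,\boldsymbol\rho)\|_2/\rho$ are finite. By Eq. (4), the correction is therefore $O(w)$, both uniformly and in the $L^2$ norm.

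At threshold, the contribution of $G_d$ to $\langle S|G|S\rangle$ is $O(w^2)$ by Appendix B. So are all terms with three or more exchanges. We are left with

$$
a_{\rm dd}=a_B\,[1-Cw+O(w^2)],\qquad C=\frac4{\pi^4}\int\frac{d^3p_1\,d^3p_2}{D(\mathbf p_1)^2D(\mathbf p_2)^2(1+\mathcal E)}. \tag{29}
$$

Appendix C shows that this integral is elementary:

$$
C=\frac{\frac\pi2(3+2uv)-(3-uv)\sqrt{2uv}-u(2+u)(1+v)^2\phi_u-v(2+v)(1+u)^2\phi_v}{\pi u^2v^2}, \tag{30}
$$

where $\phi_u=\arctan\sqrt{u/2v}$ and $\phi_v=\arctan\sqrt{v/2u}$.

Restoring units, $a_B=(M/4\mu)\,a\,w(1+w)$, so that

$$
\frac{a_{\rm dd}}a=\frac M{8\mu}\sqrt{\frac a{R^*}}+\frac{M(1-C)}{16\mu}\,\frac a{R^*}+O\big[(a/R^*)^{3/2}\big]. \tag{31}
$$

The first term is known [1,14]. For equal masses, $C=28-[22\sqrt2+90\arctan(1/\sqrt2)]/\pi\approx0.464$, and for mass ratio 6.64, $C\approx0.577$. The second coefficient in Eq. (31) then equals $0.134$ and $0.232$, respectively. These agree with the numerical values $0.13$ and $0.23$ of Ref. [1], where the integral was considered analytically intractable.

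We can also expand the amplitude in $k$. For complex $|k|<1/4$ we have ${\rm Re}\,b^2>1$, so the modulus of the kernel (6) is bounded by its value at $b=1$. We may then use the fixed weight $U$ with $b=1$, whose dimer average decays at least as $e^{-R}$. This decay absorbs the growth of $\chi_{\mathbf k}$ and of the kernel of $G_d$. Hence $(f-f_B)/a_B$ is analytic and $O(w)$ in this disc. By Cauchy's estimate, its Taylor coefficients are $O(w)$ as well.

Expanding Eq. (19), we find the effective range and the threshold $d$-wave phase shift, each with a relative error $O(w)$:

$$
r_{\rm dd}\approx-\frac{u^2+v^2}{\kappa^2a_B}\approx-4A(1-A)\,R^*\sqrt{\frac{R^*}a},\qquad \delta_2\approx-\frac{a_Bk^5}{30\kappa^4}\Big[(u-v)^2+\frac{u^2v^2}3\Big]. \tag{32}
$$

The effective range is negative and much larger in magnitude than $R^*$. By contrast, equal masses near a wide resonance have $r_{\rm dd}\approx0.133a$ [9].

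## 5 Dimer breakup

For $|\epsilon_0|<E_{\rm coll}<2|\epsilon_0|$ a collision can produce a dimer and two atoms, with kinetic energy $\varepsilon=Ak^2-1$. For identical bosons the total cross-section is $(8\pi/k)\,{\rm Im}f(0)$. We use ${\rm Im}\,\mathcal T=-\mathcal T^\dagger({\rm Im}\,G)\mathcal T$. The part $G_d$ gives the elastic cross-section, and $G_c$ gives

$$
\sigma_{\rm br}=\frac{4a_B}{\pi k}\langle\mathcal T\chi_{\mathbf k}|{\rm Im}\,G_c|\mathcal T\chi_{\mathbf k}\rangle .
$$

From Sec. 4.2 we have $\mathcal T\chi_{\mathbf k}=S_{\mathbf k}+U^{1/2}\xi$ with $\|\xi\|=O(w)$. Also $0\le U^{1/2}({\rm Im}\,G_c)U^{1/2}\le\eta$. Replacing $\mathcal T\chi_{\mathbf k}$ by $S_{\mathbf k}$ therefore changes $\sigma_{\rm br}$ only by $O(w^4)$. Equation (28) now gives

$$
\sigma_{\rm br}=\frac{8w^3}{\pi^2Ak}\int d^3p_1\,d^3p_2\,\delta(\mathcal E-\varepsilon)\Big[\frac1{D(\mathbf p_1+u\mathbf k)D(\mathbf p_2-v\mathbf k)}+(\mathbf k\to-\mathbf k)\Big]^2+O(w^4). \tag{33}
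$$

Close to the breakup threshold, the phase-space integral of the delta function is $\pi^3\varepsilon^2/2A^{3/2}$, and the bracket tends to $8A/(4+A)$. The leading term of Eq. (33) becomes

$$
\sigma_{\rm br}\approx\frac{8\pi a^2}{(2+\mu/M)^2}\sqrt{\frac a{R^*}}\Big(\frac{E_{\rm coll}}{|\epsilon_0|}-1\Big)^2. \tag{34}
$$

The elastic cross-section is of order $w^4/\kappa^2$, whereas Eq. (33) is of order $w^3/\kappa^2$. At any fixed $E_{\rm coll}/|\epsilon_0|$ between 1 and 2, breakup thus exceeds elastic scattering by a factor proportional to $\sqrt{R^*/a}$. The reason is that breakup requires only one dimer to be in the open channel in the initial state. Elastic scattering requires this in the final state as well.

## 6 Concluding remarks

At intermediate detuning, two dimers interact through a weak and nearly isotropic repulsion up to the breakup threshold. This contrasts with the strong $p$-wave attraction between a heavy atom and a dimer [1,2]. Above that threshold, and for sufficiently large $R^*/a$, a collision predominantly dissociates one dimer. Both predictions could be tested by colliding two molecular clouds.

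The constants in our bounds are conservative, but the scaling in Eq. (27) is the natural one. For a large mass ratio, Eq. (5) approaches a Yukawa exchange potential of dimensionless strength $1/(Ar)$. One therefore expects trimers, and with them an inelastic atom-trimer channel, once $Ar$ falls well below unity.

We have not excluded higher-wave resonances at small detuning, which includes $R^*<3a$ in K-Li. There the vicinity of the $p$-wave trimer [16] calls for sharper three-body input than Eq. (9). We have also omitted background interactions and relaxation into deep states, which are absent from Eq. (1).

## Appendix A: The one-loop integral

The overlap of $\varphi(\rho)e^{i\mathbf k'\cdot\mathbf R}$ with $\varphi(x)\varphi(y)e^{i\mathbf k\cdot(u\mathbf x-v\mathbf y)}$ is

$$
\int\frac{d^3q}{(2\pi)^3}\frac{(4\pi)^3}{D(\mathbf q)\,D(\mathbf q+u(\mathbf k'-\mathbf k))\,D(\mathbf q-v(\mathbf k'+\mathbf k))}.
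$$

Three-dimensional triangle integrals are known in general [17], but this case is simple. The two shifts are orthogonal and have lengths $2\alpha$ and $2\beta$. Feynman parametrization gives

$$
4\pi^2\int_{s,s'\ge0,\ s+s'\le1}\frac{ds\,ds'}{[1+4\alpha^2s(1-s)+4\beta^2s'(1-s')]^{3/2}}.
$$

The integrand is invariant under $s\to1-s$ and under $s'\to1-s'$. The triangle therefore contributes half of the unit square. Changing variables to $|2s-1|$ and $|2s'-1|$, we obtain

$$
2\pi^2\int_0^1\!\!\int_0^1\frac{ds\,ds'}{[1+\alpha^2(1-s^2)+\beta^2(1-s'^2)]^{3/2}}=2\pi^2\int_0^1\frac{ds'}{[1+\alpha^2+\beta^2(1-s'^2)]\sqrt{1+\beta^2(1-s'^2)}}.
$$

The substitution $\tau=s'/\sqrt{1+\beta^2(1-s'^2)}$ turns this into $2\pi^2\Phi(\theta)$. Averaging over $\pm\mathbf k$ gives Eq. (18).

## Appendix B: The norm of the kernel

**Below breakup.** The positive function $e^{-\lambda x}(1-e^{-bx})/x$ is annihilated by the Hulthén operator $p^2+\lambda^2-b(2\lambda+b)/(e^{bx}-1)$. This operator is therefore nonnegative. Since $Y\le b/(e^{bx}-1)$, we get

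$$
Y\le\frac{p^2+\lambda^2}{2\lambda+b}.
$$

At fixed $\boldsymbol\rho$, both terms of $U$ are translates of $Y(R)$. We take $\lambda^2=(b^2-1)/A$ and use Eq. (14). This bounds $\|U^{1/2}G_cU^{1/2}\|$ by the first term of $\eta$.

Next, put $\bar U=\langle\hat\varphi|U|\hat\varphi\rangle$. The norm of $U^{1/2}G_dU^{1/2}$ is at most $4w^2/A$ times the Hilbert-Schmidt norm of $\bar U^{1/2}(P^2-k^2-i0)^{-1}\bar U^{1/2}$. The square of the latter is

$$
\int d^3R\,d^3R'\,\frac{\bar U(R)\bar U(R')}{16\pi^2|\mathbf R-\mathbf R'|^2}.
$$

This expression defines a translation-invariant norm of $\bar U$, and for $Y$ it equals $1/2b^2$. The function $\bar U$ is a sum of two averages of translates of $Y$, so its norm is at most $\sqrt2/b$. This gives the second term of $\eta$.

**Above breakup.** We use the smoothing estimates of Kato, and of Iorio and O'Carroll [18]. By Eq. (15), $G=G\Pi-t\Pi+t$, where $t=t(\sqrt{b^2+\mathcal E})$.

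The operators $rG\Pi$ and $rt\Pi$ are blocks of resolvents $(AP^2+h'-E-i0)^{-1}$, where $h'$ acts only on internal variables. The kernel of $(P^2-z)^{-1}$ is bounded in modulus by that of $P^{-2}$. Hardy's inequality then gives $\|R^{-1}(P^2-z)^{-1}R^{-1}\|\le4$ for all $z$. Diagonalizing $h'$ and using Eq. (16), we see that each of these two terms contributes at most $4/(Abr)$ to $\|B\|$.

The operator $rt$ is an average of free resolvents $(\mathcal E-z)^{-1}$ over the spectral measure of the closed-channel state. Write $\mathcal E=\sum\mathcal E_{ij}\,\mathbf p_i\cdot\mathbf p_j$ and $(\mathbf x_1,\mathbf x_2)=(\mathbf x,\mathbf y)$. After free evolution for a time $\tau$, the pair of operators $\mathbf x_j$ and $\mathbf x_i(\tau)$ is unitarily equivalent to $\mathbf x$ and $s\mathbf p$, with $s=2\tau\mathcal E_{ij}$. Kato's inequality $1/x\le\pi p/2$ and the Hilbert-Schmidt norm give

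$$
\|Y^{1/2}(x_i)e^{-i\tau\mathcal E}Y^{1/2}(x_j)\|\le\min\Big(\sqrt{\frac\pi{2s}},\ \sqrt{\frac2\pi}\,\frac1{b^2s^{3/2}}\Big).
$$

The integral of the right-hand side over $\tau>0$ equals $2/(b\mathcal E_{ij})$. It bounds the corresponding matrix element of the resolvent. Since $\mathcal E_{11},\mathcal E_{22}\ge A$ and $\mathcal E_{12}=A/2$, the resulting $2\times2$ matrix has norm at most $6/(Ab)$. The three contributions add up to $14/(Abr)$.

## Appendix C: The two-loop integral

We integrate Eq. (29) over angles and extend $p_1$ and $p_2$ to the real line:

$$
C=\frac8{\pi^2uv}\int_{\mathbb R^2}\frac{p_1p_2\ln(1+\mathcal E)}{(1+p_1^2)^2(1+p_2^2)^2}\,dp_1dp_2 .
$$

Here $\mathcal E$ is the form (10) with scalar arguments. Put $\lambda=2u/v$ and $s^2=1+\lambda(1+p_2^2)$. The root of $1+\mathcal E$ in the upper half of the $p_1$-plane is $p_*=(-up_2+is)/(1+u)$. Integrating by parts and taking the residue at $p_1=-i$, we find

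$$
\int\frac{p_1\ln(1+\mathcal E)}{(1+p_1^2)^2}dp_1=-\pi\,{\rm Re}\frac1{p_*+i}=\pi p_2\Big[\frac1{s+1}-\frac1{s+\sigma}\Big],\qquad\sigma=\frac{2+u}{2-u}.
$$

Hence

$$
C=\frac8{\pi uv}[I(1)-I(\sigma)],\qquad I(\sigma)=\int_{\mathbb R}\frac{p^2\,dp}{(1+p^2)^2(s+\sigma)}.
$$

We rationalize $1/(s+\sigma)=(s-\sigma)/[\lambda(p^2+x_\sigma)]$, where $x_1=1$ and $x_\sigma=u^2/(1+v)^2$. Up to cut-off dependent terms that are at most linear in $x$,

$$
\int\frac{p^2(s-\sigma)}{p^2+x}dp=\pi\sigma\sqrt x-2\sqrt{x(1+\lambda-\lambda x)}\,\psi(x),\qquad \psi(x)=\arctan\sqrt{\frac{1+\lambda-\lambda x}{\lambda x}}.
$$

Therefore $\lambda I(\sigma)$ is the second divided difference of the right-hand side at the points $1,1,x_\sigma$.

We have $\psi(1)=\phi_v$. With $y=\tan\phi_v$, we also have $\tan\psi(x_\sigma)=3y+4y^3$. The identity $(1+2iy)^2(1-iy)=1+i(3y+4y^3)$ then gives $\psi(x_\sigma)=\pi-2\phi_u-\phi_v$. The divided differences are

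$$
\lambda I(1)=\frac14\big[(1+\lambda)^2\phi_v-\sqrt\lambda\,(\lambda-1)\big]-\frac\pi8,
$$

$$
\lambda I(\sigma)=\frac{(1+v)^2}{4v^2}\big[u(2+u)\phi_u+(1+u)^2\phi_v+\sqrt{2uv}\big]-\frac{\pi(4-u^2)}{8v^2}.
$$

Subtracting them and using $u+v=1$ gives Eq. (30).
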